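# Van Lambalgen's theorem without computability of the conditional measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved van Lambalgen's theorem for a computable measure on pairs $(x,y)$, assuming that the conditional measure given $y$ is computable from $y$. Bauwens showed that the statement becomes false if this assumption is simply dropped. We define a notion of conditional randomness that agrees with the usual one under Takahashi's assumption, and for which the theorem holds with no assumption. For the usual notion, we characterize the counterexamples: they are exactly the pairs that are random for some computable measure and compute the Turing jump of $y$. We also show that "computable from $y$" can be weakened to "computable from $y\oplus A$" exactly when $A$ is $K$-trivial. Finally, we answer a question of Takahashi on consistent Bayes models.

## 1. Background and results

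Throughout, $P$ is a computable probability measure on $2^{\mathbb N}\times2^{\mathbb N}$, and $\pi$ is its second marginal. The uniform measure on $2^{\mathbb N}$ is $\lambda$. "Random" means Martin-Löf random. We write $\mathcal R^P$ for the set of $P$-random pairs, and $C_y=\{x:(x,y)\in C\}$ for sections. The cylinder of a string $\tau$ is $[\tau]$, and $\pi(\tau)=\pi([\tau])$. The Turing jump of $y$ is $y'$.

For clopen $E$, put $P(E\mid\tau)=P(E\times[\tau])/\pi(\tau)$. If $y$ is $\pi$-random, the limits
$$P_y(E)=\lim_s P(E\mid y{\restriction}s)$$
exist and define a probability measure [T08]. This measure is computable from $y'$, but not always from $y$ [AFR, B]. If $y$ is not $\pi$-random, then $\mathcal R^P_y=\emptyset$.

For a measure $\mu$ and an oracle $z$, a *$(\mu,z)$-test* is a uniformly $z$-effectively open sequence $(U_n)$ with $\mu(U_n)\le2^{-n}$. Let $\mathcal H(\mu,z)$ be the set of points that avoid $\bigcap_nU_n$ for every such test. This is *blind*, or *Hippocratic*, randomness. If $z$ computes $\mu$, it is ordinary $\mu$-randomness relative to $z$. The generalized van Lambalgen equality is
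$$\mathcal R^P_y=\mathcal H(P_y,y).\tag{VL}$$

### Previous results

Van Lambalgen [vL] proved (VL) for the uniform product measure. Vovk and V'yugin [VV] and Takahashi [T08] proved it for uniformly computable conditional measures. For $\pi$-random $y$, the strongest results I know are the following.

* The inclusion $\mathcal H(P_y,y)\subseteq\mathcal R^P_y$ always holds [T08]; see also [BST].
* (VL) holds if $y$ computes $P_y$. This is the main theorem of [T11] (Theorem 3.3).
* (VL) can fail. Bauwens [B] gave an example in which $P_y$ is uniform on $[\alpha,1]$ for a random left-c.e. real $\alpha$. Takahashi [T23] gave an example in which $y$ is an atom of $\pi$.
* Takahashi [T13] gave two further sufficient conditions. One requires an effective comparison with an auxiliary $y$-computable conditional measure. The other requires a computable convergence rate for each test.

Because blind randomness can differ from $\mathcal R^P_y$, the paper [T23] argues for defining conditional randomness through the joint measure.

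### An unconditional theorem

Fix a probability measure $\mu$ and a sequence $y$. Clopen sets are given by finite codes.

A *learner for $\mu$ along $y$* is a partial computable function $F(E,\tau)\in\mathbb Q_{\ge0}$, defined for all clopen $E$ and all $\tau\prec y$, such that
$$F(\emptyset,\tau)=0\qquad\text{and}\qquad\lim_sF(E,y{\restriction}s)=\mu(E).$$
No rate of convergence is required. A *selector along $y$* is a partial computable map $T$ from strings to clopen sets that is defined on all prefixes of $y$.

**Definition.** We write $x\in\mathcal S(\mu,y)$ if there is a learner $F$ for $\mu$ along $y$ such that every selector $T$ along $y$ satisfies
$$\sum_{\tau\prec y}F(T(\tau),\tau)<\infty\quad\Longrightarrow\quad x\in T(\tau)\text{ for only finitely many }\tau\prec y.\tag{1}$$

The definition is modelled on Lévy's conditional Borel–Cantelli lemma. It mentions only $\mu$ and $y$, and no joint measure.

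**Theorem 1.** For every computable $P$ and all $x,y$,
$$(x,y)\in\mathcal R^P\iff y\text{ is }\pi\text{-random and }x\in\mathcal S(P_y,y).$$
Moreover:

* **(a)** If $y$ computes $\mu$, then $\mathcal S(\mu,y)=\mathcal H(\mu,y)$.
* **(b)** Let $P,Q$ be computable, and let $y$ be random for both second marginals. If $P_y\le cQ_y$ for a constant $c$, then $\mathcal R^P_y\subseteq\mathcal R^Q_y$.

By (a), Theorem 1 contains Takahashi's theorem. It also shows that the section $\mathcal R^P_y$ is always determined by $y$ and the single measure $P_y$, even where (VL) fails.

### The range of the original equality

Call $(x,y)$ *exceptional for $P$* if $(x,y)\in\mathcal R^P$ but $x\notin\mathcal H(P_y,y)$.

**Theorem 2.** A pair $(x,y)$ is exceptional for some computable measure if and only if it is random for some computable measure and $y'\le_Tx\oplus y$.

Thus Takahashi's equivalence holds for every computable $P$, with no assumption on $P_y$, at every pair that does not compute $y'$. No weaker condition on the pair suffices.

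Write $z\le_{LR}y$ if every sequence that is $\lambda$-random relative to $y$ is $\lambda$-random relative to $z$. With $K$ denoting prefix complexity, $A$ is *$K$-trivial* if $K(A{\restriction}n)\le K(n)+O(1)$. There are noncomputable $K$-trivial sets.

**Theorem 3.**

* **(a)** Let $y$ be $\pi$-random. If $P_y$ is computable from some $z$ with $y\le_Tz\le_{LR}y$, then $\mathcal R^P_y=\mathcal H(P_y,y)=\mathcal H(P_y,z)$.
* **(b)** A set $A$ is $K$-trivial if and only if (VL) holds for all computable $P$ and all $\pi$-random $y$ such that $y\oplus A$ computes $P_y$.

At atoms, which are the relevant points for discrete priors, much less is needed.

**Theorem 4.** Suppose $\pi(\{y\})>0$ and (VL) fails at $y$. Then some value $P_y(\sigma)$ is a random real of Turing degree $\mathbf 0'$. So at an atom, (VL) holds whenever $P_y$ is computable from an oracle that does not compute the halting problem.

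The atomic example of [T23] shows that this condition on the oracle is sharp. Theorem 4 has no analogue for general $y$.

**Theorem 5.** There is a computable $P$, with both marginals uniform, such that for **every** $\lambda$-random $y$:

* (VL) fails at $y$;
* $P_y$ is computable from some $z\ge_Ty$ with $z'\equiv_Ty'$.

Finally, call $P$ *consistent* if some Borel map $g$ satisfies $g(x)=y$ for $P$-almost every $(x,y)$. This is equivalent to almost sure consistency of the posterior [T23]. Takahashi proved the next equality when $y$ computes $P_y$, and left the general case open [T23, Figure 1, inclusion (vi)].

**Theorem 6.** If $P$ is consistent, then $\mathcal H(P_y,y)=\mathcal H(P_y,\emptyset)$ for every $\pi$-random $y$.

## 2. Tools

We use the following standard facts about a computable measure $\nu$; see [DH].

**(F1)** If the sets $V_i$ are uniformly effectively open and $\sum_i\nu(V_i)<\infty$, then a random point lies in only finitely many $V_i$. Conversely, each nonrandom point lies in infinitely many members of some computable sequence of basic clopen sets with summable measures.

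**(F2)** A nonnegative, lower semicomputable, $\nu$-integrable function is finite at every random point.

**(F3)** A total computable map sends $\nu$ to a computable measure, and sends $\nu$-random points to points that are random for the image measure.

**(F4)** Let $\kappa$ be a finite computable measure on $2^{\mathbb N}$, and let $c>0$ be rational. The set of sequences having a prefix $\tau$ with $\kappa(\tau)>c\nu(\tau)$ is effectively open, uniformly in $\kappa$ and $c$. Its $\nu$-measure is at most $\kappa(2^{\mathbb N})/c$. In particular, $\kappa(\tau)/\nu(\tau)$ is bounded along each $\nu$-random sequence.

Three deeper results are used, only in the proof of Theorem 3. Here $K^z$ is prefix complexity with oracle $z$.

* **Kjos-Hanssen, Miller and Solomon [KMS]:** $z\le_{LR}y$ if and only if $K^y\le K^z+O(1)$.
* **Nies, with Hirschfeldt [N]:** if $A$ is $K$-trivial, then $K\le K^A+O(1)$.
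* **Day and Miller [DM, last theorem of §3]:** if $A$ is not $K$-trivial, then there is a $\lambda$-random $y$ with $y'\le_Ty\oplus A$.

We write $\Phi_1,\Phi_2,\ldots$ for the Turing functionals. In a test, the bound $2^{-n}$ may be replaced by $c2^{-n}$ or $2^{-n/2}$, and need only hold for large $n$: pass to a subsequence.

## 3. Proof of Theorem 1

Fix a partial computable rational function $p(E,\tau)$, defined exactly when $\pi(\tau)>0$, with $p(\emptyset,\tau)=0$ and
$$P(E\mid\tau)\le p(E,\tau)\le P(E\mid\tau)+2^{-|\tau|}.\tag{2}$$
For every $\pi$-random $y$, this is a learner for $P_y$ along $y$. We call it the *canonical learner* of $P$.

**Lemma 7.** If $(x,y)\in\mathcal R^P$, then (1) holds with $F=p$ for every selector $T$.

*Proof.* Suppose the sum in (1) is at most an integer $c$. Let $B$ be the set of strings $\tau$ such that $p(T(\rho),\rho)$ is defined for every $\rho\preceq\tau$ and
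$$\sum_{\rho\preceq\tau}p(T(\rho),\rho)\le c.$$
The set $B$ is c.e., is closed under prefixes, and contains all prefixes of $y$. By (2),
$$\sum_{\tau\in B}P(T(\tau)\times[\tau])\le\int\sum_{\tau\in B,\ \tau\prec w}p(T(\tau),\tau)\,d\pi(w)\le c.$$
By (F1), the pair $(x,y)$ lies in only finitely many of these rectangles. ∎

The converse must defeat every learner. We postpone each part of a test until the learner's estimate is no worse than the canonical one. Waiting for two estimates to agree is an idea from Takahashi's proof, as explained in [BST].

**Lemma 8.** Let $y$ be $\pi$-random and $(x,y)\notin\mathcal R^P$. Let $F$ be a learner along $y$ for a measure $\mu\le cP_y$, where $c$ is an integer. Then (1) fails for some selector.

*Proof.* By (F1), there is a computable sequence of rectangles $E_i\times[\tau_i]$ with summable measures, infinitely many of which contain $(x,y)$.

Define $T$ by recursion on prefixes. Call $i\le|\tau|$ *ready at $\tau$* if $\tau_i\preceq\tau$, the index $i$ was not chosen at a proper prefix of $\tau$, and
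$$F(E_i,\tau)<c\,p(E_i,\tau)+2^{-i}.\tag{3}$$
Choose the least ready $i$ and set $T(\tau)=E_i$. If no index is ready, set $T(\tau)=\emptyset$. The recursion diverges if a required value of $F$ or $p$ is undefined. This never happens along $y$.

Let $B_i$ be the set of strings at which $i$ is chosen. These sets are uniformly c.e. Each $B_i$ is prefix-free and consists of extensions of $\tau_i$ of length at least $i$. By (2) and (3),
$$\sum_{\tau\in B_i}\pi(\tau)F(E_i,\tau)\le c\,P(E_i\times[\tau_i])+(c+1)2^{-i}.$$
Hence the lower semicomputable function
$$w\longmapsto\sum_i\ \sum_{\tau\in B_i,\ \tau\prec w}F(E_i,\tau)$$
is $\pi$-integrable. By (F2) it is finite at $y$, where it equals the sum in (1).

Every $i$ with $\tau_i\prec y$ is chosen along $y$. Indeed, (3) holds for all sufficiently long $\tau\prec y$, and each smaller index is chosen at most once. Therefore $x\in T(\tau)$ for infinitely many $\tau\prec y$. ∎

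Lemmas 7 and 8, with $c=1$, prove the main equivalence. For (b), suppose $x\in\mathcal R^P_y\setminus\mathcal R^Q_y$. Apply Lemma 8 to $Q$, taking for $F$ the canonical learner of $P$. The resulting selector contradicts Lemma 7.

The next lemma will be used three times.

**Lemma 9.** Let $x\in\mathcal S(\mu,y)$. Let $i\mapsto(E_i,q_i)$ be a partial $y$-computable map, where $E_i$ is clopen, $q_i$ is a positive rational, and $\sum_iq_i<\infty$. Then only finitely many $i$ satisfy both $x\in E_i$ and $\mu(E_i)<q_i$.

*Proof.* Let $F$ witness $x\in\mathcal S(\mu,y)$. At $\tau$, choose the least $i\le|\tau|$, not chosen earlier, such that the computation of $(E_i,q_i)$ halts within $|\tau|$ steps with oracle $\tau$ and $F(E_i,\tau)<q_i$. Set $T(\tau)=E_i$, or $T(\tau)=\emptyset$ if there is no such $i$.

The sum in (1) is at most $\sum_iq_i$. Every $i$ with $\mu(E_i)<q_i$ is eventually chosen along $y$. Now apply (1). ∎

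*Proof of Theorem 1(a).* Let $y$ compute $\mu$.

If $x\notin\mathcal H(\mu,y)$, then (F1), relativized to $y$, gives a $y$-computable sequence of clopen sets $E_i$ with summable measures, infinitely many of which contain $x$. Compute from $y$ rationals $q_i$ with $\mu(E_i)<q_i<\mu(E_i)+2^{-i}$. Lemma 9 shows that $x\notin\mathcal S(\mu,y)$.

Conversely, let $x\in\mathcal H(\mu,y)$. For nonempty $E$, let $F(E,\tau)$ be the best upper bound for $\mu(E)$ obtained in $|\tau|$ steps with oracle $\tau$, or $1$ if none has been obtained. Put $F(\emptyset,\tau)=0$. This is a learner with $F(E,\tau)\ge\mu(E)$ along $y$. So (1) follows from (F1) relativized to $y$. ∎

## 4. Proof of Theorem 2

Both directions adapt ideas from Franklin and Ng's work on difference tests [FN]. The final change of measure generalizes Bauwens's example [B].

### Exceptional pairs compute the jump

Let $(x,y)\in\mathcal R^P$, and let $x\in\bigcap_nU_n$ for a $(P_y,y)$-test. Let $U_{n,s}$ be $y$-computable increasing clopen approximations to $U_n$. For $n\in y'$, let $t(n)$ be the stage at which $n$ enters $y'$.

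By Theorem 1, we may apply Lemma 9 to the partial map $n\mapsto(U_{n,t(n)},2^{1-n})$. It gives $x\notin U_{n,t(n)}$ for all but finitely many $n\in y'$.

The total function $h(n)=\min\{s:x\in U_{n,s}\}$ is computable from $x\oplus y$. We have $h(n)>t(n)$ for all but finitely many $n\in y'$. Hence $y'\le_Tx\oplus y$.

### Every such pair is exceptional for some measure

Let $Q$ be computable, with second marginal $\kappa$ and canonical learner $p$. Suppose $(x,y)\in\mathcal R^Q$ and $y'\le_Tx\oplus y$.

**Step 1: counters.** Let $A_{e,n,j}(\tau)$ be the clopen set of all $u$ such that $\Phi_e^{u\oplus\tau}(\langle e,n\rangle)$ halts with output $j$ within $|\tau|$ steps, reading only the first $|\tau|$ bits of each component. These sets increase as $\tau$ is extended.

For each $e,n$, run a counter along the prefixes of a sequence $w$, starting at $0$. At a prefix $\tau$ with $|\tau|\ge n$, increase its current value $j$ to $j+1$ if
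$$p(A_{e,n,j}(\tau),\tau)>2^{1-n}.$$
The procedure stalls if $\kappa(\tau)=0$. Let $c_{e,n}(w)$ be the supremum of the counter. These functions are uniformly lower semicomputable.

An increase from $j$ at $\tau$ implies, by (2), that
$$Q(A_{e,n,j}(\tau)\times[\tau])>2^{-n}\kappa(\tau).$$
For fixed $e,n$, the rectangles belonging to distinct increases are disjoint: either their strings are incomparable, or they prescribe different outputs of the same computation. Summing gives $\int c_{e,n}\,d\kappa\le2^n$. By (F2), every $c_{e,n}(y)$ is finite.

The function $\langle e,n\rangle\mapsto c_{e,n}(y)$ is therefore computable from $y'$. So it equals $\Phi_d^{x\oplus y}$ for some index $d$.

**Step 2: a test on a closed set.** Put
$$C=\{(u,w):\text{there is no }n\text{ with }\Phi_d^{u\oplus w}(\langle d,n\rangle){\downarrow}<c_{d,n}(w)\},$$
$$U_n=\{u:\Phi_d^{u\oplus y}(\langle d,n\rangle){\downarrow}\le c_{d,n}(y)\}.$$
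The set $C$ is effectively closed and contains $(x,y)$. The sets $U_n$ are uniformly $y$-effectively open and contain $x$.

Let $j=c_{d,n}(y)$. Then $C_y\cap U_n\subseteq\bigcup_sA_{d,n,j}(y{\restriction}s)$. Since the counter stops at $j$, for each $s$ and all sufficiently large $t$ we have
$$Q(A_{d,n,j}(y{\restriction}s)\mid y{\restriction}t)\le p(A_{d,n,j}(y{\restriction}t),y{\restriction}t)\le2^{1-n}.$$
Letting $t\to\infty$ and then $s\to\infty$ gives
$$Q_y(C_y\cap U_n)\le2^{1-n}.\tag{4}$$

**Step 3: diverting the mass outside $C$.** Assume that $y$ has infinitely many ones; otherwise interchange $0$ and $1$ below. Write $C=\bigcap_sC^s$, where $(C^s)$ is a computable decreasing sequence of clopen sets and $C^s$ depends only on the first $s$ bits of each coordinate. Define a total computable map $G$ by
$$G(u,w)(s)=\begin{cases}w(s)&\text{if }(u,w)\in C^{s+1},\\0&\text{otherwise.}\end{cases}$$
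Let $P$ be the image of $Q$ under $(u,w)\mapsto(u,G(u,w))$. This map fixes $(x,y)$, so $(x,y)\in\mathcal R^P$ by (F3). In particular $y$ is $\pi$-random. By (F4), there is a constant $b$ with $\kappa(\tau)\le b\pi(\tau)$ for all $\tau\prec y$.

Suppose $\tau=y{\restriction}s$ ends in $1$. Then $G(u,w)$ extends $\tau$ exactly when $w$ extends $\tau$ and $(u,w)\in C^s$. Hence, for clopen $E$ and $r\le s$,
$$P(E\mid\tau)=\frac{\kappa(\tau)}{\pi(\tau)}\,Q(E\cap C^s_y\mid\tau)\le b\,Q(E\cap C^r_y\mid\tau).$$
Let $s\to\infty$ through such prefixes, and then let $r\to\infty$. We obtain $P_y(E)\le bQ_y(E\cap C_y)$ for clopen $E$, and hence for open $E$. By (4), $P_y(U_n)\le b2^{1-n}$. Thus $(x,y)$ is exceptional for $P$. ∎

## 5. Proof of Theorem 3

**(a)** We already have $\mathcal H(P_y,z)\subseteq\mathcal H(P_y,y)\subseteq\mathcal R^P_y$. Suppose that $x\in\mathcal R^P_y$ fails a $(P_y,z)$-test $(U_n)$.

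Generate $U_n$ by uniformly $z$-c.e. prefix-free sets $S_n$. Give $(n,\sigma)$ the weight $P_y(\sigma)$ if $\sigma\in S_n$, and weight $0$ otherwise. The weights are lower semicomputable from $z$ and sum to at most $2$. By the coding theorem relative to $z$ and [KMS], there is an integer $c$ with
$$P_y(\sigma)<c\,2^{-K^y(n,\sigma)}\qquad\text{whenever }\sigma\in S_n.$$

Whenever a program $v$ of the universal prefix-free machine with oracle $y$ outputs a pair $(n,\sigma)$, put $E_v=[\sigma]$ and $q_v=c2^{-|v|}$. This map is partial $y$-computable, and $\sum_vq_v\le c$.

For every $n$, some $\sigma\in S_n$ is a prefix of $x$. A shortest program $v$ for this pair $(n,\sigma)$ satisfies $x\in E_v$ and $P_y(E_v)<q_v$. Different $n$ give different programs. This contradicts Theorem 1 and Lemma 9.

**(b)** Let $A$ be $K$-trivial and let $y$ be $\pi$-random. By (a), it suffices to show that $y\oplus A\le_{LR}y$.

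Since $K^A=K+O(1)$, the Levin–Schnorr criterion shows that the oracle $A$ does not change randomness for any computable measure. Let $u$ be $\lambda$-random relative to $y$. By van Lambalgen's theorem for product measures, $(u,y)$ is $(\lambda\times\pi)$-random. It is therefore random relative to $A$. The same theorem, relativized to $A$, shows that $u$ is $\lambda$-random relative to $y\oplus A$.

Conversely, suppose $A$ is not $K$-trivial. By [DM], choose a $\lambda$-random $y$ with $y'\le_Ty\oplus A$. For the measure of Theorem 5, which is constructed independently in §7, (VL) fails at $y$. But $P_y$ is computable from $y'$, and hence from $y\oplus A$. ∎

## 6. Proof of Theorem 4

An atom $y$ of a computable measure is computable. Put $\mu=P_y$, and assume that no value $\mu(\sigma)$ is a random real. Let $x\in\bigcap_nU_n$ for a $(\mu,y)$-test. We show that $(x,y)\notin\mathcal R^P$.

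**Setup.** Decompose each $U_n$ effectively into disjoint cylinders, and list all these cylinders as $[\sigma_0],[\sigma_1],\ldots$. Then $\sum_i\mu(\sigma_i)\le2$, and $\sigma_i\prec x$ for infinitely many $i$. Let $U_{n,s}$ be computable increasing clopen approximations to $U_n$, empty when $n>s$.

For an increasing function $r$, write
$$a_s(E)=P(E\times[y{\restriction}r(s)]),\qquad m_s=a_s(2^{\mathbb N}),\qquad\beta_{i,s}=a_s(\sigma_i)/m_s.$$
The measures $a_s$ decrease, $m_s\downarrow m=\pi(\{y\})>0$, and $\beta_{i,s}\to\mu(\sigma_i)$. By searching, we can choose a computable $r$ such that
$$\sum_{i\le s}\beta_{i,s}<3,\qquad a_s(U_{n,s})<2^{1-n}\qquad\text{for all }s,n.\tag{5}$$

Take uniformly effectively open sets $J_i\subseteq\mathbb R$ of Lebesgue measure at most $2^{-i}$, each containing all nonrandom reals of $[0,1]$. Compute a closed rational interval $I_{i,s}$ that contains $\beta_{i,s}$ and $\beta_{i,s+1}$ and has length at most $|\beta_{i,s}-\beta_{i,s+1}|+2^{-s}$.

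Call $s\ge i$ *$i$-active* if $I_{i,s}$ lies inside one of the first $s$ rational open intervals enumerated into $J_i$. This is decidable. Since $\mu(\sigma_i)\in J_i$, all sufficiently large $s$ are $i$-active.

**The mass lost at active stages is summable.** Put
$$\ell_{i,s}=a_s(\sigma_i)-a_{s+1}(\sigma_i)=\beta_{i,s}(m_s-m_{s+1})+m_{s+1}(\beta_{i,s}-\beta_{i,s+1}),\tag{6}$$
$$D_i=\sum_{s\ge i}\beta_{i,s}(m_s-m_{s+1}).$$
By (5), $\sum_iD_i\le3$. Since $\ell_{i,s}\ge0$, equation (6) shows that the total upward movement of $(\beta_{i,s})_{s\ge i}$ is at most $D_i/m$.

Any real that is not a term of this sequence is crossed downward at most once more than it is crossed upward. Integrate this inequality over $J_i$. Moves at $i$-active stages lie inside $J_i$, so the total downward movement at these stages is at most $D_i/m+2^{-i}$. By (6),
$$L_i:=\sum_{s\ i\text{-active}}\ell_{i,s}\le D_i+D_i/m+2^{-i}.$$
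Hence $\sum_iL_i<\infty$.

**The test.** Consider a maximal run of consecutive $i$-active stages, beginning at $s$. For each $t$ such that $s,\ldots,t-1$ belong to the run, enumerate into $V_i$ the set
$$([\sigma_i]\cap U_{s,t})\times[y{\restriction}r(s)].$$
These sets increase with $t$. Since $a_s-a_t$ is a nonnegative measure, (5) bounds the $P$-measure of each of them by
$$a_t(U_{s,t})+(a_s-a_t)(\sigma_i)\le2^{1-s}+\sum_{s\le v<t}\ell_{i,v}.$$
Different runs are disjoint and begin at different stages $s\ge i$. So $P(V_i)\le2^{2-i}+L_i$, which is summable. The sets $V_i$ are uniformly effectively open.

For each $i$, the last run is infinite. Since $x$ belongs to every $U_s$, we get $(x,y)\in V_i$ whenever $\sigma_i\prec x$. By (F1), $(x,y)$ is not random. We conclude that if (VL) fails, then some $\beta=\mu(\sigma)$ is random.

**Completeness.** The last step is an argument of Rettinger and Zheng [RZ]. The computable approximations $\beta_s=P([\sigma]\mid y{\restriction}s)$ have total upward movement at most $1/m$, as in (6). So they have finite total variation. By (F1), the random real $\beta$ lies between $\beta_s$ and $\beta_{s+1}$ only finitely often. Thus $\beta_s$ eventually stays on one side of $\beta$, and $\beta$ is left-c.e. or right-c.e. A random real of either kind has degree $\mathbf 0'$ [DH]. ∎

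## 7. Proof of Theorem 5

We design a computable procedure that queries distinct bits of a uniformly distributed sequence $u$, one at each stage. The answer at stage $s$ is $y(s)$, and the position queried depends only on $y{\restriction}s$. This defines a total computable map $y=G(u)$. Let $P$ be the distribution of $(u,G(u))$.

Fix a sequence of answers $y$. Let $W_s$ be the set of positions queried before stage $s$, and put $W=\bigcup_sW_s$. The set $Z_s=G^{-1}[y{\restriction}s]$ prescribes exactly $s$ bits, so it has measure $2^{-s}$. Hence both marginals of $P$ are uniform.

Under $P_y$, the bits in $W$ have their reported values, and the other bits are independent and fair. In particular, $z=y\oplus W$ computes $P_y$.

### The procedure

Let $(O_k)$ be a universal $\lambda$-test, with increasing clopen approximations $O_{k,s}$. The procedure keeps an integer $k$, initially $1$. It also keeps a stack $(m_1,\ldots,m_\ell)$ of unqueried positions, initially empty. Entries of the stack may be marked. Put
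$$E(m_1,\ldots,m_n)=\{u:u(m_1)=\cdots=u(m_n)=0\}.$$
A position is *fresh* at stage $s$ if it exceeds $s$ and all positions queried or pushed so far. Stage $s$ has two cases.

**Case 1: $Z_s\cap E(m_1,\ldots,m_\ell)\subseteq O_{k,s}$.** If $\ell>0$, *pop* $m_\ell$: query it and remove it from the stack. If $\ell=0$, increase $k$ by one and query a fresh position.

**Case 2: otherwise.** Say that $e\ge1$ *calls* if

* $2e\le\ell$ and $m_{2e}$ is unmarked, and
* $\Phi_e^{y\oplus W_s}(e)$ halts within $s$ steps, reading only the first $s$ bits of each component.

If some $e$ calls, *serve* the least one: mark $m_{2e}$ and discard all entries above it, without querying them. This is the usual lowness strategy. Then, whether or not anyone called, push a fresh unmarked position and query another fresh position.

No position is queried twice. We shall use the following observation.

$(*)$ *If a pop at stage $s$ receives the answer $0$, then Case 1 applies at stage $s+1$.*

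Indeed, in that event $Z_{s+1}\cap E(m_1,\ldots,m_{\ell-1})=Z_s\cap E(m_1,\ldots,m_\ell)$.

### Verification

Let $y$ be $\lambda$-random.

**1. The integer $k$ stabilizes.** The set of answer sequences along which $k$ passes from $j$ to $j+1$ is effectively open, uniformly in $j$. Its preimage under $G$ lies in $O_j$, so its measure is at most $2^{-j}$. Thus $y$ avoids one of these sets.

From now on, $k$ denotes the final value. Let $s_0$ be the first stage that begins with this value. The stack is empty at that time.

**2. Every level of the stack acquires a permanent entry.** Suppose the first $n-1$ entries are permanent from some stage $t\ge s_0$ on. After $t$, an entry at level $n$ can leave only by a pop, or by service of $e$ with $2e=n-1$. The latter happens at most once.

By $(*)$, every pop at level $n$ after $t$ receives the answer $1$. The stages of these pops are computable from the earlier answers. If there were infinitely many, betting on $1$ at these stages would contradict the randomness of $y$.

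So level $n$ is vacated only finitely often. Whenever the height is $n-1$ after $t$, Case 2 must apply, and it fills level $n$. Hence this level acquires a permanent entry, which we call $m_n^*$. Put $E_n^*=E(m_1^*,\ldots,m_n^*)$.

**3. Some $x\in\mathcal R^P_y$ lies in every $E_n^*$.** Each compact set $(Z_s\cap E_n^*)\setminus O_{k,s}$ is nonempty. Otherwise Case 1 would apply at all sufficiently late stages, and a permanent entry would be popped.

These sets decrease in both $s$ and $n$, so they have a common point $x$. Then $G(x)=y$ and $x\notin O_k$. Thus $x$ is $\lambda$-random, and $(x,y)\in\mathcal R^P$ by (F3).

**4. This $x$ fails a $(P_y,y)$-test.** A *configuration* is an initial segment of the stack at some time from $s_0$ on. Let $U_n$ be the union of the sets $E(m_1,\ldots,m_n)$ over all configurations of length $n$. The sets $U_n$ are uniformly $y$-effectively open and contain $x$.

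Call a configuration *clean* if none of its entries is in $W$. For a configuration that is not clean, take the least $j$ with $m_j\in W$. This entry was popped. By $(*)$, the answer $0$ would have caused either a pop of $m_{j-1}$ or an increase of $k$. So the answer was $1$, and the configuration contributes a $P_y$-null set.

It remains to count clean configurations. Pushed positions are fresh, so a configuration of length $j$ stays on the stack during a single interval of time. Within that interval, an entry at level $j+1$ is replaced only after being popped, or after being discarded by service of $e=j/2$. The latter happens at most once, and only for positive even $j$.

A clean configuration of length $j$ therefore has at most two clean one-step extensions if $j$ is positive and even, and at most one otherwise. So there are at most $2^{n/2}$ clean configurations of length $n$. Each contributes measure $2^{-n}$. Hence $P_y(U_n)\le2^{-n/2}$, and (VL) fails at $y$.

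**5. We have $z'\equiv_Ty'$.** We claim that $\Phi_e^z(e)$ halts if and only if $m_{2e}^*$ is eventually marked.

Suppose it is marked at stage $s$. All entries left on the stack by that service are permanent, and all positions chosen afterwards are fresh. So $W$ and $W_s$ agree below $s$, and the computation is correct.

Conversely, suppose $\Phi_e^z(e)$ halts and $m_{2e}^*$ is never marked. Then $e$ calls at every sufficiently late stage at which Case 2 applies. There are infinitely many such stages, and each serves some $e'\le e$. But each $e'$ is served at most once after level $2e'$ becomes permanent. This is a contradiction.

The claim shows that $z'$ is limit computable from $y$. Since $y\le_Tz$, we get $z'\equiv_Ty'$. ∎

## 8. Proof of Theorem 6

By consistency, and by approximating measurable sets with clopen sets, for each $k$ there is a map $g_k:2^{\mathbb N}\to\{0,1\}^k$, depending on finitely many bits, such that
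$$B_k=\{(u,w):g_k(u)\ne w{\restriction}k\}$$
has $P$-measure less than $4^{-k}$. Since $P$ is computable, we can find such maps effectively by searching.

Fix a $\pi$-random $y$ and put $N_k=(B_k)_y$. Apply (F4), with threshold $2^{-k}$, to the measures $\kappa_k(D)=P(B_k\cap(2^{\mathbb N}\times D))$. By (F1), for all large $k$ we have $\kappa_k(\tau)\le2^{-k}\pi(\tau)$ for every $\tau\prec y$. For such $\tau$ of length at least $k$, we have $\kappa_k(\tau)=P(N_k\times[\tau])$. Therefore
$$P_y(N_k)\le2^{-k}\qquad\text{for all large }k.\tag{7}$$

Let $x\in\mathcal H(P_y,\emptyset)$. We first show that $g_k(x)=y{\restriction}k$ for all large $k$.

Suppose $(D_k)$ is a computable sequence of clopen sets with $D_k\subseteq N_k\cup N_{k+1}$ for large $k$. By (7), its tail unions form a test with no oracle. So $x$ lies in only finitely many $D_k$. We use this twice.

* Taking $D_k=\{u:g_k(u)\not\preceq g_{k+1}(u)\}$ shows that, for large $k$, the strings $g_k(x)$ are prefixes of a single sequence $w$.
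* For any fixed $\tau\prec y$, taking $D_k=\{u:\tau\not\preceq g_k(u)\}$ shows that $\tau\prec w$.

Hence $w=y$, as required.

Now suppose $x\in\bigcap_nU_n^y$ for a $(P_y,y)$-test. Let $U_n^\tau$ be the set enumerated by its oracle machine using only the finite oracle $\tau$. The sets
$$V_n=\bigcup_{k>n}\{u:u\in U_n^{g_k(u)}\}$$
are uniformly effectively open with no oracle, and they contain $x$. Also $V_n\subseteq U_n^y\cup\bigcup_{k>n}N_k$. By (7), $P_y(V_n)\le2^{1-n}$ for large $n$. This contradicts $x\in\mathcal H(P_y,\emptyset)$.

So $\mathcal H(P_y,\emptyset)\subseteq\mathcal H(P_y,y)$. The reverse inclusion is immediate. ∎

## 9. A remaining question

Theorem 3(b) determines the extra oracles that are admissible for all $y$ simultaneously, and Theorem 4 determines those admissible at atoms. For a fixed non-atomic $y$, I do not determine exactly which $z\ge_Ty$ guarantee (VL) whenever they compute $P_y$. The condition $z\le_{LR}y$ suffices by Theorem 3(a). For $\lambda$-random $y$, the condition $z'\equiv_Ty'$ does not, by Theorem 5.

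## References

* **[AFR]** N. Ackerman, C. Freer, D. Roy, *Noncomputable conditional distributions*, LICS 2011, 107–116.
* **[B]** B. Bauwens, *Conditional measure and the violation of van Lambalgen's theorem for Martin-Löf randomness*, Theory Comput. Syst. (2017). arXiv:1509.02884.
* **[BST]** B. Bauwens, A. Shen, H. Takahashi, *Conditional probabilities and van Lambalgen's theorem revisited*, Theory Comput. Syst. (2017). arXiv:1607.04240.
* **[DH]** R. Downey, D. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
* **[DM]** A. Day, J. Miller, *Cupping with random sets*, Proc. Amer. Math. Soc. 142 (2014). arXiv:1206.1603.
* **[FN]** J. Franklin, K. M. Ng, *Difference randomness*, Proc. Amer. Math. Soc. 139 (2011).
* **[KMS]** B. Kjos-Hanssen, J. Miller, R. Solomon, *Lowness notions, measure and domination*, J. London Math. Soc. 85 (2012).
* **[N]** A. Nies, *Lowness properties and randomness*, Adv. Math. 197 (2005).
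* **[RZ]** R. Rettinger, X. Zheng, *Solovay reducibility on d-c.e. real numbers*, COCOON 2005.
* **[T08]** H. Takahashi, *On a definition of random sequences with respect to conditional probability*, Inform. and Comput. 206 (2008).
* **[T11]** H. Takahashi, *Algorithmic randomness and monotone complexity on product space*, Inform. and Comput. 209 (2011), 183–197. arXiv:0910.5076.
* **[T13]** H. Takahashi, *Generalization of van Lambalgen's theorem and blind randomness for conditional probabilities*. arXiv:1310.0709.
* **[T23]** H. Takahashi, *Bayesian definition of random sequences with respect to conditional probabilities*, Inform. and Comput. (2023). arXiv:1701.06342.
* **[vL]** M. van Lambalgen, *Random Sequences*, Ph.D. thesis, University of Amsterdam, 1987.
* **[VV]** V. Vovk, V. V'yugin, *On the empirical validity of the Bayesian method*, J. Roy. Statist. Soc. B 55 (1993).
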